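# Exact bounds on the signatures of pairing and spin-orbit coupling in the spin response of Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin $f$-sum rules of a Rashba Fermi gas contain the spin-orbit energy, which so far has had to be taken from a many-body calculation. We bound it without approximation. At zero Zeeman field, the spin-orbit part of the out-of-plane $f$-sum lies between $2.4$ and $26.6$ times $n\lambda^2/m$, for every spin-independent interaction, density and temperature. This follows from an extension of Bloch's theorem to non-conserved spin currents. A Zeeman field cannot remove this weight unless it reaches $\lambda^2/m$, and that threshold is sharp. We also bound the uniform spin susceptibility from below, using the helicity occupations and Tan's contact. This bound reduces to the Gor'kov-Rashba values at weak coupling. It shows, beyond mean field theory, that pairing leaves a nonzero susceptibility and normal density at zero temperature.

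---

*Introduction.*— Fermi gases with both pairing and spin-orbit coupling (SOC) are candidates for topological superfluidity. The most promising regime is strongly interacting and has no small parameter. It is therefore useful to know which signatures of SOC and pairing are exact.

Wu, Anderson, Boyack and Levin [1] proposed the spin-spin correlation function as a probe of both effects. They derived $f$-sum rules for it and computed its line shape in a pseudogap approximation. A Zeeman field was added in Ref. [2]. These sum rules are exact, but they contain the interacting momentum distribution. They therefore test the consistency of a theory without predicting the size of the signal.

Other exact results leave the same question open. They concern the large-momentum tail [3,4] or the expansion in weak SOC [5]. The residual susceptibility of the paired ground state, found by Gor'kov and Rashba [6], has been studied within Bogoliubov-de Gennes theory [7,8]. This includes a recent sum rule [9] which, as its author stresses, does not itself bound the susceptibility.

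This paper has two main results. The first is a two-sided bound on the spin $f$-sum rules that involves only the density, mass and SOC strength. The second is a lower bound on the uniform susceptibility that remains nontrivial for resonant contact interactions. Both apply above and below $T_c$. We state and discuss them here, and give the proofs in the supplement.

*Background theory.*— Consider $N$ fermions of density $n$ in a periodic cube of side $L$, with $\hbar=k_B=1$ and

$$
H=\sum_j H^0(\mathbf p_j)+W(\mathbf r_1,\dots,\mathbf r_N),\qquad
H^0(\mathbf k)=\frac{k^2}{2m}+\mathbf h(\mathbf k)\cdot\boldsymbol\sigma,\qquad
\mathbf h(\mathbf k)=\frac{\lambda}{m}\mathbf k_\perp+h_z\hat{\mathbf z}. \tag{1}
$$

Here $\mathbf k_\perp=(k_x,k_y,0)$ and $\lambda>0$. The function $W$ is real and independent of spin. It is otherwise arbitrary, provided the partition function and kinetic energy are finite, so it may include a trap or disorder. The contact interaction of Ref. [1] is included through its lattice regularization (Sec. IV).

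Averages refer to the Gibbs state, with energies $E_i$ and weights $P_i$. At $T=0$ this is the equal mixture of ground states. We write $\langle\cdot\rangle_1$ for a one-body average per particle, and $\int_{\mathbf k}=L^{-3}\sum_{\mathbf k}$.

The SOC and Zeeman energies define two dimensionless numbers,

$$
u=-\frac{\langle\boldsymbol\sigma\cdot\mathbf p_\perp\rangle_1}{2\lambda},\qquad
w=-\frac{mh_z\langle\sigma_z\rangle_1}{\lambda^2}. \tag{2}
$$

Clearly $|w|\le m|h_z|/\lambda^2$. The corresponding elementary bound on $u$ involves the kinetic energy, which diverges for contact interactions.

For a complex unit vector $\mathbf e$, let $S_{\mathbf q\mathbf e}=\sum_j(\mathbf e\cdot\boldsymbol\sigma_j)e^{i\mathbf q\cdot\mathbf r_j}$. The spin spectral function, with sign opposite to that of Ref. [1], is

$$
\chi''_{\mathbf e}(\omega,\mathbf q)=\frac{\pi}{L^3}\sum_{ij}(P_i-P_j)\,|\langle j|S_{\mathbf q\mathbf e}|i\rangle|^2\,\delta(\omega-E_j+E_i). \tag{3}
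$$

We study its $f$-sum and the uniform susceptibility,

$$
M(\mathbf q,\mathbf e)=\int\frac{d\omega}{\pi}\,\omega\chi''_{\mathbf e}(\omega,\mathbf q),\qquad
\chi_{\mathbf e}=\int_{\omega\neq0}\frac{d\omega}{\pi}\,\frac{\chi''_{\mathbf e}(\omega,0)}{\omega}. \tag{4}
$$

Both are sums of nonnegative terms. The isothermal susceptibility is at least $\chi_{\mathbf e}$.

*Spin response and $f$-sum rules.*— Call $W$ symmetric if it is invariant under $z\to-z$ and under rotation by $\pi/2$ about the $z$ axis. The homogeneous gas is an example. In this case, with $\mathbf c=i\,\mathbf e\times\mathbf e^*$,

$$
M(\mathbf q,\mathbf e)=\frac nm\Big\{q^2+2\lambda(1+u)\,\mathbf q_\perp\cdot\mathbf c+4\lambda^2\big[u+w+(u-w)|e_z|^2\big]\Big\}. \tag{5}
$$

For $\mathbf e=\hat{\mathbf x},\hat{\mathbf z}$ and $h_z=0$, these are the sum rules of Ref. [1]. The term linear in $\mathbf q$ corresponds to the $xz$ sum rule in its supplement. The expression printed there has an extra factor $2\lambda$, which dimensional analysis excludes.

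The unknown $u$ can be eliminated between channels. For $\mathbf q=q\hat{\mathbf x}$ and $\mathbf e_\pm=(\hat{\mathbf y}\pm i\hat{\mathbf z})/\sqrt2$,

$$
\frac{2\lambda}{q}\big[M(\mathbf q,\mathbf e_+)-M(\mathbf q,\mathbf e_-)\big]-M(\mathbf q,\hat{\mathbf z})=\frac nm\,(8\lambda^2-q^2). \tag{6}
$$

This combination is independent of interactions, temperature and Zeeman field. To predict the weight in a single channel, however, we must control $u$ itself.

*Bounds on the $f$-sum rules.*— The key step is an inequality between the $f$-sum and the equilibrium spin current. Let $\mathbf e$ be real and $v_x=\partial H^0/\partial p_x$. The spin current per particle is $j=\frac12\langle\{v_x,\mathbf e\cdot\boldsymbol\sigma\}\rangle_1$. For every $W$, and for any linear SOC and uniform Zeeman field,

$$
|j|\le\frac2\pi\sqrt{\frac{M(0,\mathbf e)}{mn}}+\frac{2\pi}{mL}. \tag{7}
$$

If the spin along $\mathbf e$ is conserved, then $M(0,\mathbf e)=0$ and Eq. (7) is Bloch's theorem [10]. Bloch's twist argument has been used to bound persistent charge currents [11] and has been applied to spin [12]. It is also known that interactions alone do not generate a uniform spin current in a Fermi liquid [13]. With SOC, however, equilibrium spin currents do exist [14,15], and we know of no earlier bound on them of the form (7).

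Our proof concentrates the twist into kinks, which costs less SOC energy than a uniform twist. The kink profile comes from the theory of helical magnets [16].

For Rashba SOC both sides of Eq. (7) are determined by $u$ and $w$, so the inequality closes:

$$
|1-u|\le\frac4\pi\sqrt{u+w}+\frac{2\pi}{\lambda L}. \tag{8}
$$

This gives the first main result. *At $h_z=0$, for every $W$, density and temperature, every limiting value of $u$ as $L\to\infty$ satisfies*

$$
u_-\le u\le u_+,\qquad u_\pm=\left(\sqrt{1+\frac4{\pi^2}}\pm\frac2\pi\right)^2, \tag{9}
$$

where $u_-\approx0.301$ and $u_+\approx3.320$. Consequently, at every $\mathbf q$,

$$
2.4\,\frac{n\lambda^2}{m}<M(\mathbf q,\hat{\mathbf z})-\frac{nq^2}{m}<26.6\,\frac{n\lambda^2}{m}. \tag{10}
$$

For symmetric $W$, the excess in each in-plane channel is half as large. Arbitrarily tight pairing can thus move the SOC spectral weight in frequency, but cannot remove it from the $f$-sum.

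The approximation of Ref. [1] always gives $1/2\le u\le1$. Ideal gases approach $u=1/2$ and, in a trap, $u=3/2$. Neither end of Eq. (9) can therefore be improved by more than a factor of $2.3$.

Topological phases require a Zeeman field. Equation (8) still applies there. For symmetric $W$, the positivity of Eq. (5) gives a second constraint as $L\to\infty$,

$$
1+u\le\sqrt{u+w}+\sqrt{2u}. \tag{11}
$$

It follows that

$$
M(0,\hat{\mathbf z})\ge\frac{n\lambda^2}{m}\left(1-\frac{m|h_z|}{\lambda^2}\right)^2\qquad\text{for }|h_z|\le\frac{\lambda^2}{m}. \tag{12}
$$

The threshold is sharp. For $|h_z|\ge\lambda^2/m$, the ideal gas at $T=0$ has $M(0,\hat{\mathbf z})/n\to0$ as $n\to0$.

*Static response in the helicity basis.*— We now set $h_z=0$ and let $W$ be a sum of central, integrable pair potentials $V(r)$. Let $\delta n_{\mathbf k}=n_{\mathbf k-}-n_{\mathbf k+}$ be the exact difference between the occupations of the lower and upper helicity bands. The interaction enters only through

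$$
\Delta_\infty=\int d^3r\,|V(r)|\sqrt{\rho_2(\mathbf r)/2},\qquad V_+=\int d^3r\,\max(V,0), \tag{13}
$$

where $\rho_2(\mathbf r)=\langle:\!\hat n(\mathbf r)\hat n(0)\!:\rangle$ is the pair density.

For the attractive contact interaction, $V_+=0$ and $\Delta_\infty=\sqrt C/m$, where $C$ is Tan's contact density [17,18]. This energy scale was introduced in Ref. [19]. In mean field theory it equals the gap.

Let $f(\mathbf k)$ be a real, bounded function of compact support. We require it to vanish at $k_\perp=0$ and to be invariant under rotation by $\pi/2$ about $z$. Define

$$
N_f=\int_{\mathbf k}f\,\delta n_{\mathbf k},\qquad K_f=\int_{\mathbf k}f^2|\mathbf h|\,\delta n_{\mathbf k},\qquad \|f\|_2^2=\int_{\mathbf k}f^2 .
$$

The second main result is that *for every such $f$, and at every $L$ and $T$,*

$$
\begin{aligned}
N_f^2&\le\chi_z\Big[K_f+2\sqrt n\,\Delta_\infty\|f\|_2\|f\|_\infty+2nV_+\|f\|_2^2\Big],\\
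N_f^2&\le2\chi_x\Big[K_f+2\sqrt{2n}\,\Delta_\infty\|f\|_2\|f\|_\infty+2nV_+\|f\|_2^2\Big].
\end{aligned} \tag{14}
$$

The proof uses Bogoliubov's inequality [20]; related sum rule methods for Raman-coupled gases appear in Ref. [21]. The standard choice of test operator leads to the third frequency moment, which diverges for contact interactions. We instead use a test operator with a momentum cutoff, whose effect on the interaction is limited by the Pauli principle.

Equation (9) guarantees that Eq. (14) is not empty, because $\int_{\mathbf k}|\mathbf h|\delta n_{\mathbf k}=2un\lambda^2/m>0$. Let $\Lambda$ be any momentum for which the ball $k\le\Lambda$ carries at least half of this integral. Let $\nu=\int_{k\le\Lambda}1$, which tends to $\Lambda^3/6\pi^2$. Then

$$
\chi_z\ge\frac n{\mathcal E},\qquad \chi_x\ge\frac{n}{2\sqrt2\,\mathcal E},\qquad
\mathcal E=\frac{\Lambda^2}{mu}+\frac{2\Lambda^2}{u^2\lambda^2}\left(\Delta_\infty\sqrt{\frac\nu n}+\nu V_+\right). \tag{15}
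$$

One may always take $\Lambda=\langle p^2\rangle_1/u\lambda$. Thus $\mathcal E$ stays finite as $L\to\infty$ whenever the kinetic energy density and $\int|V|\rho_2$ do. For the zero-range gas, $\Lambda$ is finite because of the known tail $\delta n_{\mathbf k}=8C\lambda k_\perp/k^6+O(k^{-6})$ [3].

In both cases the susceptibility remains positive at $T=0$. The in-plane superfluid density, defined by the response to a phase twist, then obeys

$$
\frac{n_s}{n}\le1-\frac{\lambda^2\chi_x}{mn}\le1-\frac{\lambda^2}{2\sqrt2\,m\mathcal E}<1. \tag{16}
$$

The connection between $n_s$ and the susceptibility is known [7,22]. What is new in Eq. (16) is the strict bound at arbitrary coupling.

*Signatures and limiting cases.*— Given the measured occupations, define the inter-helicity (Van Vleck) susceptibility $\chi_{\rm VV}=\int_{\mathbf k}\delta n_{\mathbf k}/|\mathbf h|$, with $k_\perp=0$ omitted. The ideal gas has $\chi_z=2\chi_x=\chi_{\rm VV}$, and it saturates both lines of Eq. (14) as $f\to1/|\mathbf h|$.

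In the weak-coupling limit, where $\Delta_\infty,V_+\to0$ and $\delta n_{\mathbf k}$ approaches its ideal form, the lower bounds become $\chi_{\rm VV}$ and $\chi_{\rm VV}/2$. For $\lambda\ll k_F$ these are the Pauli susceptibility and half of it. They coincide with the Gor'kov-Rashba values [6,9], but here no form of the order parameter has been assumed.

In the opposite limit of independent dimers, with scattering length $a>0$ and $\lambda a\ll1$, Eq. (14) gives $\chi_z\ge0.157\,nm\lambda^2a^4$. The true value is $nm\lambda^2a^4/2$. The bound thus has the correct scaling at both ends of the crossover.

For contact interactions, Eq. (14) can also be read as a bound on pair correlations:

$$
\frac{\sqrt C}{m}\ge\frac{N_f^2/\chi_z-K_f}{2\sqrt n\,\|f\|_2\|f\|_\infty}. \tag{17}
$$

The right side is positive for a suitable $f$ whenever $\chi_z<\chi_{\rm VV}$. A single $\mathbf q=0$ spectrum therefore provides two separate exact signatures. Its first moment establishes SOC. The deficit of its inverse moment below $\chi_{\rm VV}$ establishes a minimum strength of pair correlations.

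*Conclusion.*— The SOC signal in the spin response has an $f$-sum weight of order $n\lambda^2/m$ for every spin-independent interaction. It persists in Zeeman fields below $\lambda^2/m$. At zero field it forces a nonzero susceptibility and normal density in the ground state.

These results constrain frequency moments, so they do not establish the three-peak line shape found in Ref. [1]. Likewise, $\Delta_\infty$ measures short-range pairing and does not by itself imply a pseudogap. The optimal constants in Eq. (9) remain open.

---

# Supplementary Material

## I. THE SPIN $f$-SUM RULE

Equations (3) and (4) give $L^3M=\langle[S^\dagger_{\mathbf q\mathbf e},[H,S_{\mathbf q\mathbf e}]]\rangle$. As in Ref. [1], $W$ drops out because it commutes with $S_{\mathbf q\mathbf e}$. For one particle, put $s=\mathbf e\cdot\boldsymbol\sigma$ and $O=se^{i\mathbf q\cdot\mathbf r}$. Then

$$
[O^\dagger,[H^0,O]]=s^\dagger H^0(\mathbf p+\mathbf q)s+sH^0(\mathbf p-\mathbf q)s^\dagger-s^\dagger sH^0(\mathbf p)-H^0(\mathbf p)ss^\dagger .
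$$

Since $M$ is real, only the Hermitian part contributes. Using $\{s^\dagger,s\}=2$,

$$
M=n\big\langle s^\dagger H^0(\mathbf p+\mathbf q)s+sH^0(\mathbf p-\mathbf q)s^\dagger-2H^0(\mathbf p)\big\rangle_1. \tag{S1}
$$

The Pauli algebra gives

$$
s^\dagger s=1-\mathbf c\cdot\boldsymbol\sigma,\qquad
s^\dagger(\mathbf h\cdot\boldsymbol\sigma)s=\mathbf h\cdot\mathbf c+2\,\mathrm{Re}[(\mathbf e^*\cdot\mathbf h)\mathbf e]\cdot\boldsymbol\sigma-\mathbf h\cdot\boldsymbol\sigma .
$$

Exchanging $s$ and $s^\dagger$ reverses $\mathbf c$. Define $\mathbf h_T=\mathbf h-\mathrm{Re}[(\mathbf e^*\cdot\mathbf h)\mathbf e]$. For any affine function $\mathbf h(\mathbf k)$ we obtain

$$
\frac Mn=\frac{q^2}{m}+\Big\langle[\mathbf h(\mathbf p+\mathbf q)-\mathbf h(\mathbf p-\mathbf q)]\cdot\mathbf c-\frac2m(\mathbf q\cdot\mathbf p)(\mathbf c\cdot\boldsymbol\sigma)-4\,\mathbf h_T(\mathbf p)\cdot\boldsymbol\sigma\Big\rangle_1. \tag{S2}
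$$

For Rashba SOC this gives $M(\mathbf q,\hat{\mathbf z})=n(q^2+8u\lambda^2)/m$, for every $W$.

For symmetric $W$, three further facts apply:

- Reflection of the positions, $z\to-z$, gives $\langle p_z\boldsymbol\sigma\rangle_1=0$.
- Joint rotation of positions and spins by $\pi/2$ removes $\langle\sigma_{x,y}\rangle_1$ and $\langle p_{x,y}\sigma_z\rangle_1$. It also gives $\langle p_x\sigma_x\rangle_1=\langle p_y\sigma_y\rangle_1=-u\lambda$ and $\langle p_x\sigma_y\rangle_1=-\langle p_y\sigma_x\rangle_1$.
- Stationarity, $\langle[H,S_{0\hat{\mathbf z}}]\rangle=0$, gives $\langle p_x\sigma_y\rangle_1=\langle p_y\sigma_x\rangle_1$, so both vanish.

Substituting these in Eq. (S2) gives Eq. (5). Equation (6) follows because $\mathbf c=\pm\hat{\mathbf x}$ for $\mathbf e_\pm$.

## II. BOUNDS ON THE $f$-SUM RULES

### A. The spin current inequality

Let $\mathbf e$ be real and $\sigma_e=\mathbf e\cdot\boldsymbol\sigma$. By Eq. (S2),

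$$
X\equiv\frac{mM(0,\mathbf e)}{4n}=-m\langle\mathbf h_T\cdot\boldsymbol\sigma\rangle_1\ge0 .
$$

Take a continuous, piecewise smooth function $\theta(x)$ with $\theta(x+L)-\theta(x)=\pm4\pi$. The spin rotation $R=e^{i\theta(x)\sigma_e/2}$ is then periodic, and

$$
R^\dagger p_xR=p_x+\tfrac12\theta'\sigma_e,\qquad
R^\dagger(\mathbf g\cdot\boldsymbol\sigma)R=(\mathbf g\cdot\mathbf e)\sigma_e+\cos\theta\;\mathbf g_T\cdot\boldsymbol\sigma+\sin\theta\,(\mathbf e\times\mathbf g)\cdot\boldsymbol\sigma
$$

for any constant vector $\mathbf g$. The spin current operator is $\hat\jmath=p_x\sigma_e/m+\mathbf e\cdot\partial\mathbf h/\partial k_x$. Since $\mathbf h$ is affine, we have exactly

$$
R^\dagger H^0R-H^0=\frac{\theta'^2}{8m}+\frac14\{\theta',\hat\jmath\}+\frac12\{\cos\theta-1,\mathbf h_T(\mathbf p)\cdot\boldsymbol\sigma\}+\frac12\{\sin\theta,[\mathbf e\times\mathbf h(\mathbf p)]\cdot\boldsymbol\sigma\}. \tag{S3}
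$$

Apply $R$ to every particle. This preserves the statistics, the entropy and $W$. The Gibbs state minimizes the free energy, so the energy cannot decrease.

The same holds for each translate $\theta(x-x_0)$, and we average over $x_0\in[0,L]$. This replaces every function of $x$ in Eq. (S3) by its spatial mean, even if the state is inhomogeneous. The last term is then proportional to $\langle[H,S_{0\mathbf e}]\rangle=0$. Hence

$$
0\le\int_0^Ldx\left[\frac{\theta'^2}{8}+\frac{mj}{2}\theta'+2X\sin^2\frac\theta2\right]. \tag{S4}
$$

Now let $\theta$ start at zero and wind by $4\pi$, in the sense opposite to the sign of $j$, at the rate

$$
|\theta'|=\frac{4\pi}{L}+4\sqrt X\,\Big|\sin\frac\theta2\Big| .
$$

The winding is complete within a distance $L$. On the rest of the ring we keep $\theta$ constant, and the integrand vanishes there.

The middle term of Eq. (S4) integrates to $-2\pi m|j|$. Also $2X\sin^2(\theta/2)\le\theta'^2/8$. Therefore

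$$
2\pi m|j|\le\frac14\int dx\,\theta'^2=\frac14\int_0^{4\pi}d\theta\left(\frac{4\pi}L+4\sqrt X\Big|\sin\frac\theta2\Big|\right)=\frac{4\pi^2}{L}+8\sqrt X .
$$

This is Eq. (7).

### B. Rashba SOC

Define $u_x=-\langle p_x\sigma_x\rangle_1/\lambda$ and $u_y=-\langle p_y\sigma_y\rangle_1/\lambda$, so that $u=(u_x+u_y)/2$. For $\mathbf e=\hat{\mathbf x}$ we have $mj=\lambda(1-u_x)$ and $X=\lambda^2(u_y+w)$. Equation (7) becomes

$$
|1-u_x|\le\frac4\pi\sqrt{u_y+w}+\frac{2\pi}{\lambda L}.
$$

The same inequality holds with $x$ and $y$ exchanged. Averaging the two and using concavity of the square root gives Eq. (8), with no symmetry assumed for $W$.

In particular, $u$ stays bounded as $L\to\infty$. At $w=0$ its limit points obey $|1-u|\le4\sqrt u/\pi$. Solving for $\sqrt u$ gives Eq. (9). Equation (10) follows from $8u_->2.4$ and $8u_+<26.6$.

### C. Zeeman field

In Eq. (5), take $\mathbf q=2\lambda t\,\hat{\mathbf x}$ and $\mathbf e=(0,\cos\gamma,i\sin\gamma)$, for which $\mathbf c=\sin2\gamma\,\hat{\mathbf x}$. Then

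$$
\frac{mM}{4n\lambda^2}=(t^2+u+w)\cos^2\gamma+(t^2+2u)\sin^2\gamma+2(1+u)\,t\sin\gamma\cos\gamma .
$$

This quadratic form is nonnegative. Setting $t=0$ gives $u\ge0$ and $u+w\ge0$. For $t\neq0$, its determinant gives

$$
(1+u)^2\le t^2+3u+w+\frac{2u(u+w)}{t^2}.
$$

The allowed values of $t$ become dense as $L\to\infty$. The infimum of the right side is $(\sqrt{u+w}+\sqrt{2u})^2$, which proves Eq. (11).

Next use $\sqrt{u+w}\le(1+u+w)/2$. This gives $\sqrt{2u}\ge(1+u-w)/2\ge(1-w)/2$. Thus $8u\ge(1-w)^2$ for $w\le1$, and Eq. (12) follows from $w\le m|h_z|/\lambda^2$.

For $|h_z|\ge\lambda^2/m$, the lower band $k^2/2m-|\mathbf h|$ has its only minimum at $\mathbf k=0$. The ideal Fermi sea shrinks to this point as $n\to0$, so $u\to0$. This shows that the threshold is sharp.

### D. Examples at zero field

Suppose that $n_{\mathbf k\alpha}$ depends only on the band energy $[(k_\perp+\alpha\lambda)^2+k_z^2-\lambda^2]/2m$. This holds for the ideal gas, for BCS theory, and for the pseudogap Green's functions of Ref. [1].

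Put $y=-\alpha k_\perp-\lambda$, which ranges over the real line. After integration over $k_z$, the distribution of $y$ is $|\lambda+y|F(y)$, with $F$ even and nonnegative. Since $2u\lambda=\lambda+\langle y\rangle$, combining $y$ with $-y$ gives

$$
2u-1=\frac{\int_0^\infty y\min(y,\lambda)F\,dy}{\lambda\int_0^\infty\max(y,\lambda)F\,dy}\in[0,1].
$$

The ideal gas at $T=0$ approaches $u=1/2$ at low density and $u=1$ at high density.

Next consider four free fermions in an axial harmonic trap with $\omega_z>\omega_\perp$. The unitary $e^{-i\lambda\mathbf r_\perp\cdot\boldsymbol\sigma}$ turns the SOC into $-(\lambda^2/m)(1+\sigma_zl_z)+O(\lambda^3)$, where $l_z$ is the orbital angular momentum. At small $\lambda$, the ground state has two particles with $l_z=0$ and two with $\sigma_zl_z=1$. Its energy shift is therefore $-6\lambda^2/m$. Since $\lambda\,\partial E/\partial\lambda=-2uN\lambda^2/m$, we obtain $u\to3/2$.

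## III. THE UNIFORM SUSCEPTIBILITY

### A. Test operators

For Hermitian $S=S_{0\mathbf e}$ and $B$, we have $\langle[S,B]\rangle=\sum_{ij}(P_i-P_j)S_{ij}B_{ji}$. Only terms with $E_i\ne E_j$ contribute. The Cauchy-Schwarz inequality gives Bogoliubov's inequality,

$$
\left|L^{-3}\langle[S,B]\rangle\right|^2\le\chi_{\mathbf e}\,D,\qquad D=L^{-3}\langle[B,[H,B]]\rangle. \tag{S5}
$$

Choose $B=\sum_{\mathbf k}c^\dagger_{\mathbf k}b(\mathbf k)c_{\mathbf k}$, where $b=\mathbf f\cdot\boldsymbol\sigma$ and $\mathbf f(\mathbf k)$ is real and perpendicular to $\mathbf h(\mathbf k)$. Then $b^2=|\mathbf f|^2$, and $b$ anticommutes with $\mathbf h\cdot\boldsymbol\sigma$. Hence $[b,[H^0,b]]=-4|\mathbf f|^2\,\mathbf h\cdot\boldsymbol\sigma$.

With $\hat{\mathbf h}=\mathbf h/|\mathbf h|$, the occupation difference is $\delta n_{\mathbf k}=-\langle c^\dagger_{\mathbf k}\,\hat{\mathbf h}\cdot\boldsymbol\sigma\,c_{\mathbf k}\rangle$. The one-body part of $D$ is thus

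$$
D_0=4\int_{\mathbf k}|\mathbf f|^2|\mathbf h|\,\delta n_{\mathbf k}. \tag{S6}
$$

### B. The interaction term

Let $\Phi(\mathbf r,\mathbf r')$ denote the four operators $\psi_s(\mathbf r)\psi_{s'}(\mathbf r')$. We use the scalar product $(\Phi,\Phi')=\sum_{ss'}\langle\Phi^\dagger_{ss'}\Phi'_{ss'}\rangle$. Then $\|\Phi\|^2=\rho_2(\mathbf r-\mathbf r')$ and $\langle W\rangle=\frac12\iint V\|\Phi\|^2$.

Conjugation by $e^{i\epsilon B}$ sends $\Phi$ to $e^{-i\epsilon(b_1+b_2)}\Phi$, where $b_1$ and $b_2$ act on the first and second field. The second derivative of $\langle e^{i\epsilon B}We^{-i\epsilon B}\rangle$ at $\epsilon=0$ is therefore

$$
\langle[B,[W,B]]\rangle=\iint d^3r\,d^3r'\,V(\mathbf r-\mathbf r')\Big[\|(b_1+b_2)\Phi\|^2-\mathrm{Re}\big(\Phi,(b_1+b_2)^2\Phi\big)\Big]. \tag{S7}
$$

Each $(b\psi)_s(\mathbf r)$ annihilates a fermion in a normalizable orbital. By the anticommutation relations, it is a bounded operator with squared norm $\int_{\mathbf k}(b^2)_{ss}=\|\mathbf f\|_2^2$. Similarly, $(b^2\psi)_s$ has squared norm $\int_{\mathbf k}|\mathbf f|^4\le\|\mathbf f\|_2^2\|\mathbf f\|_\infty^2$.

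Translation invariance gives

$$
\sum_s\langle\psi_s^\dagger\psi_s\rangle=n,\qquad \sum_s\langle(b\psi)_s^\dagger(b\psi)_s\rangle\le n\|\mathbf f\|_\infty^2 .
$$

In each product of two fields, anticommute a bounded factor to the left and replace it by its norm. Summing over spins yields

$$
\|b_1\Phi\|^2,\ \|b_2\Phi\|^2\le2n\|\mathbf f\|_2^2,\qquad
\|b_1^2\Phi\|^2,\ \|b_1b_2\Phi\|^2,\ \|b_2^2\Phi\|^2\le2n\|\mathbf f\|_2^2\|\mathbf f\|_\infty^2 .
$$

The first term in the bracket of Eq. (S7) thus lies between $0$ and $8n\|\mathbf f\|_2^2$. For an upper bound it may be dropped wherever $V<0$. The second term has modulus at most $4\sqrt{2n\rho_2}\,\|\mathbf f\|_2\|\mathbf f\|_\infty$. With the definitions (13),

$$
D\le D_0+8\sqrt n\,\Delta_\infty\|\mathbf f\|_2\|\mathbf f\|_\infty+8nV_+\|\mathbf f\|_2^2. \tag{S8}
$$

For $\mathbf e=\hat{\mathbf z}$, take $\mathbf f=f\,\hat{\mathbf z}\times\hat{\mathbf h}$. Then $[\sigma_z,b]=-2if\,\hat{\mathbf h}\cdot\boldsymbol\sigma$. The left side of Eq. (S5) is $4N_f^2$, and $D_0=4K_f$. This proves the first line of Eq. (14).

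For $\mathbf e=\hat{\mathbf x}$, take $\mathbf f=f\,\hat h_y\hat{\mathbf z}$, so that $[\sigma_x,b]=-2if\hat h_y\sigma_y$. By the $\pi/2$ rotation symmetry, the left side of Eq. (S5) is $N_f^2$, while $D_0=2K_f$ and $\|\mathbf f\|_2^2=\|f\|_2^2/2$. Since $\|\mathbf f\|_\infty\le\|f\|_\infty$, the second line follows.

### C. Explicit bound and superfluid density

Let $f=1$ where $k\le\Lambda$, $\mathbf h\ne0$ and $\delta n_{\mathbf k}>0$, and let $f=0$ elsewhere. On this set $|\mathbf h|\le\lambda\Lambda/m$. By the definition of $\Lambda$,

$$
N_f\ge\frac{un\lambda}{\Lambda},\qquad K_f\le\frac{\lambda\Lambda}{m}N_f,\qquad\|f\|_2^2\le\nu,\qquad\|f\|_\infty=1 .
$$

Dividing Eq. (14) by $N_f^2$ and inserting these estimates gives Eq. (15).

The choice $\Lambda=\langle p^2\rangle_1/u\lambda$ is admissible because

$$
\int_{k>\Lambda}|\mathbf h||\delta n_{\mathbf k}|\le\frac{\lambda n\langle p^2\rangle_1}{m\Lambda}=\frac{un\lambda^2}{m}.
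$$

The Cauchy-Schwarz inequality also gives $\Delta_\infty^2\le\frac12\int|V|\int|V|\rho_2$. Together with Eq. (9), these show that $\mathcal E$ stays finite under the conditions stated below Eq. (15).

A phase twist replaces $p_x$ by $p_x+A$. It adds $AJ+NA^2/2m$ to $H$, where $J=(\sum_jp_{jx}+\lambda S_{0\hat{\mathbf x}})/m$. The curvature of the free energy density is $n_s/m=n/m-\chi_{JJ}$, with $\chi_{JJ}$ the isothermal susceptibility of $J$.

The total momentum has no matrix elements between different energies. The terms of $\chi_{JJ}$ with $E_i\neq E_j$ therefore sum to $\lambda^2\chi_x/m^2$. The remaining contribution is a variance and is nonnegative. This proves Eq. (16).

### D. The dimer limit

To first order in $\lambda$, a dimer at rest has the wave function

$$
\left(1-\tfrac{i\lambda}{2}\,\mathbf r_\perp\cdot\boldsymbol\Sigma\right)\varphi(r)\,|0\rangle .
$$

Here $|0\rangle$ is the singlet, $\boldsymbol\Sigma=\boldsymbol\sigma_1-\boldsymbol\sigma_2$, and $\varphi_{\mathbf k}=\sqrt{8\pi/a}\,/(k^2+a^{-2})$.

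The operator $S_{0\hat{\mathbf z}}$ maps this state to $\lambda(x\Sigma_y-y\Sigma_x)\varphi|0\rangle$. This is a triplet, on which the contact interaction does not act. For $n/2$ dimers per unit volume,

$$
\chi_z=8n\lambda^2\int_{\mathbf k}\frac{m\,(\partial\varphi_{\mathbf k}/\partial k_x)^2}{k^2+a^{-2}}=\frac12nm\lambda^2a^4 .
$$

The same wave function gives $C=4\pi n/a$ and $\delta n_{\mathbf k}=8C\lambda k_\perp/(k^2+a^{-2})^3$. Take $f=1$ on the ball $k\le2/a$. Then $N_f=16n\lambda a/25$, and the bracket in the first line of Eq. (14) is $8n/(\sqrt{3\pi}\,ma^2)+O(\lambda^2)$. The resulting bound is $\chi_z\ge0.157\,nm\lambda^2a^4$.

## IV. CONTACT INTERACTIONS

We regularize the contact interaction on a cubic lattice of spacing $\ell$ [18], with

$$
H^0=\sum_i\frac{1-\cos k_i\ell}{m\ell^2}+\frac{\lambda}{m\ell}(\sigma_x\sin k_x\ell+\sigma_y\sin k_y\ell)+h_z\sigma_z,\qquad
W=g\ell^3\sum_{\mathbf r}\hat n_\uparrow\hat n_\downarrow .
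$$

The coupling $g<0$ is tuned to the scattering length. Since $2\hat n_\uparrow\hat n_\downarrow=\,:\!\hat n^2\!:$, this $W$ commutes with all local spin rotations. We define $u$ by setting the SOC energy per particle equal to $-2u\lambda^2/m$, and we put $\kappa=\langle\cos p_x\ell\rangle_1$.

The proofs of Eqs. (14) and (15) carry over with spatial integrals replaced by sums. They hold at every $\ell$, with $V_+=0$ and $\Delta_\infty^2=g^2\langle\hat n_\uparrow\hat n_\downarrow\rangle=C/m^2$. The last equality is the lattice expression for the contact [18].

For the twist about $\hat{\mathbf x}$, put $\eta=[\theta(x+\ell)-\theta(x)]/2\ell$. On the $x$ bonds the twist replaces $p_x$ by $p_x+\eta\sigma_x$. Averaging over lattice translations gives

$$
0\le\ell\sum_x\left[(\kappa+u\lambda^2\ell^2)\frac{1-\cos\eta\ell}{\ell^2}+\lambda(\kappa-u)\frac{\sin\eta\ell}{\ell}+\lambda^2(u+w)(1-\cos\theta)\right]. \tag{S9}
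$$

Equation (S1) holds unchanged. For $\mathbf q=q\hat{\mathbf x}$ it gives

$$
\begin{aligned}
\frac{mM}{n}={}&2\big[\kappa+u\lambda^2\ell^2(2|e_x|^2-1)\big]\frac{1-\cos q\ell}{\ell^2}+2\lambda(\kappa+u)\,c_x\frac{\sin q\ell}{\ell}\\
&+4\lambda^2\big[u+w+(u-w)|e_z|^2\big].
\end{aligned} \tag{S10}
$$

For a fixed profile $\theta$ or fixed $q$, both expressions are linear in $(\kappa,u,w)$, with coefficients that converge as $\ell\to0$. Equation (S10) at $q=0$ gives $u\ge0$. A sufficiently narrow rising kink makes the coefficient of $u$ in Eq. (S9) negative, so $u$ is also bounded above.

If the gas has a zero-range limit, meaning that no finite fraction of the particles escapes to infinite momentum, then $\kappa\to1$. Equations (S9) and (S10) then reduce to Eqs. (S4) and (5), and the bounds (8)–(12) follow as in Sec. II. No assumption of finite kinetic energy is needed.

The existence of the zero-range limit is a standard input that we do not prove. For Eqs. (15) and (16) we also take from Ref. [3] the $k^{-5}$ tail of $\delta n_{\mathbf k}$, which makes the SOC energy integral converge and keeps $\Lambda$ finite in that limit.
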